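\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\makeatletter
  \let\c@subsection\c@equation
\makeatother

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}

\title[A Vitushkin type theorem on metric spaces]{A Vitushkin type theorem on non-homogeneous metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a set of finite $s$-dimensional Hausdorff measure in a geometrically doubling metric space, and consider the kernel $\rho(y,x)^{-s}-\rho(x,y)^{-s}$, where $\rho$ is a non-symmetric distance comparable to the metric. For every $\rho$, the singular integral of every UMD-valued measure converges almost everywhere on the rectifiable part of $E$. For a typical $\rho$, the singular integral of every measure diverges at almost every point of the purely unrectifiable part where the density of the measure is non-zero. The compact subsets of $E$ of zero capacity are then exactly the purely unrectifiable ones. No lower density is assumed, and the result fails without geometric doubling.
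\end{abstract}

\maketitle

\section{Introduction}
Non-homogeneous $Tb$ theorems were developed for a geometric purpose. Vitushkin's conjecture, proved by David \cite{Da} and again by Nazarov, Treil and Volberg \cite{NTV2}, says that a planar compact set of finite length has zero analytic capacity if and only if it is purely unrectifiable. Such a set may have zero lower density everywhere, which is why the homogeneous theory does not suffice. The corresponding theorem for Riesz transforms in codimension one is in \cite{ENV}, \cite{NToV}, and the recent preprint \cite{OA} treats the Ahlfors regular problem in higher codimension. Rectifiable subsets of $\R^m$ are also characterized by the existence of principal values \cite{MP}, \cite{To}.

The analytic half of this theory was carried over to geometrically doubling metric spaces by Hyt\"onen and Martikainen \cite{HM}, and to UMD-valued functions on such spaces by Martikainen \cite{Ma}. Rectifiability in metric spaces has since been studied in depth by other means, see \cite{Ba2}, \cite{BHS}, \cite{BW}. To connect the two one needs a substitute for odd convolution kernels. Antisymmetry is not enough, since an antisymmetric standard kernel need not define a bounded operator even on a line. The results that we know of, such as \cite{FO} for curves in the Heisenberg group and \cite{Zi} for smooth curves in dual Banach spaces, use a group structure.

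Here we show that the triangle inequality can replace the group structure. Our kernels are the antisymmetric parts of $\rho^{-s}$, where $\rho$ is a distance that is not required to be symmetric. In $\R^m$ they include, up to constant multiples, all smooth odd homogeneous kernels. We prove that a typical kernel of this class, in the sense of Baire category, separates the rectifiable part of a given set from its purely unrectifiable part, and does so for all measures at once. This gives Vitushkin's conjecture and the characterization by principal values, for typical kernels, in every geometrically doubling metric space and every dimension $s>0$. The use of a typical kernel parallels that of a typical Lipschitz map in Bate's metric version \cite{Ba2} of the Besicovitch--Federer theorem. The exceptional kernels depend on the set, and we claim no divergence result for a prescribed kernel such as the Euclidean Riesz kernel. The geometric input of the proof is the structure theory of \cite{BES} and \cite{BW}.

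\section{Preliminaries and the main result}
\subsection{Spaces and rectifiable sets}
Throughout, $(X,d)$ is a complete separable metric space, balls are closed, and $s>0$. The space is geometrically doubling if each ball is covered by a bounded number of balls of half the radius. In this case balls are compact and $X$ has finite Hausdorff dimension.

We define $\Ha^s$ using the sums $\sum(\operatorname{diam}U_i)^s$. For an integer $s$, a set is rectifiable if $\Ha^s$-almost all of it is covered by countably many Lipschitz images of subsets of $\R^s$. By \cite{Ki} one may use bi-Lipschitz images of compact sets, and a rectifiable set has positive lower density almost everywhere. If $s$ is not an integer, only null sets are called rectifiable. A set is purely unrectifiable if its rectifiable subsets are null.

We fix a Borel set $E\subset X$ with $\Ha^s(E)<\infty$ and put $\mu=\Ha^s|_E$. We write $E=E_r\cup E_u$ with disjoint Borel sets, where $E_r$ is rectifiable and $E_u$ is purely unrectifiable.

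\subsection{Measures and densities}
A measure with values in a Banach space $Y$ means $\nu=g\lambda$, where $\lambda$ is a finite Borel measure on $X$ and $g\in L^1(\lambda,Y)$. We write $\nu=b_\nu\mu+\nu^\perp$ with $\nu^\perp$ singular to $\mu$, and set $M\nu(x)=\sup_{r>0}r^{-s}|\nu|(B(x,r))$. For a Borel set $F\subset E$ we have
\begin{equation}\label{D1}
\limsup_{r\to0}r^{-s}\mu(F\cap B(x,r))\ge1\quad\text{for $\mu$-a.e. }x\in F,
\end{equation}
and for every $\nu$ we have
\begin{equation}\label{D2}
M\nu(x)<\infty\quad\text{and}\quad|\nu-b_\nu(x)\mu|(B(x,r))=o(r^s)\quad\text{for $\mu$-a.e. }x.
\end{equation}
These follow from the density theorems \cite[2.10.19]{Fe} and approximation of $b_\nu$ by continuous functions. In particular, $\mu(B(x,r)\setminus F)=o(r^s)$ for a.e. $x\in F$.

\subsection{Standard kernels}
All our kernels are antisymmetric: $K(y,x)=-K(x,y)$. Such a kernel is standard, of dimension $s$, if for some $\alpha\in(0,1]$
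\[
|K(x,y)|\le\frac{C}{d(x,y)^s},\qquad|K(x,y)-K(x',y)|\le\frac{Cd(x,x')^\alpha}{d(x,y)^{s+\alpha}},
\]
the latter for $d(x,y)\ge2d(x,x')$. We set
\[
T_\epsilon\nu(x)=\int_{d(x,y)>\epsilon}K(x,y)\,d\nu(y),\qquad T_*\nu(x)=\sup_{\epsilon>0}\|T_\epsilon\nu(x)\|_Y.
\]
Let $\vartheta(t)=\min(1,(t-1)_+)$. The kernels $K^\epsilon=K\vartheta(d/\epsilon)$ are standard uniformly in $\epsilon$, and the corresponding operators satisfy $\|T^\epsilon\nu-T_\epsilon\nu\|_Y\le CM\nu$.

\subsection{Directed metrics and geometric kernels}
A directed metric on $X$ is a function $\rho$ on $X\times X$ such that $A^{-1}d\le\rho\le Ad$ for some $A\ge1$ and
\[
\rho(x,z)\le\rho(x,y)+\rho(y,z),\qquad x,y,z\in X.
\]
It is $A$-Lipschitz in each variable. Its kernel is
\[
K_\rho(x,y)=\rho(y,x)^{-s}-\rho(x,y)^{-s},
\]
and we write $T_{\rho,\epsilon}$, $T_{\rho,*}$ and $T_\rho^\epsilon$ for the associated operators. More generally, a geometric kernel of dimension $s$ is one of the form
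\[
K(x,y)=\kappa(\rho_1(x,y),\dots,\rho_l(x,y))-\kappa(\rho_1(y,x),\dots,\rho_l(y,x)),
\]
where the $\rho_i$ are directed metrics and $\kappa\colon(0,\infty)^l\to\R$ is locally Lipschitz and homogeneous of degree $-s$. These kernels are standard with $\alpha=1$.

For $A>1$, let $\mathcal M_A$ be the set of directed metrics with $d\le\rho\le Ad$. With the topology of pointwise convergence it is a compact metrizable space.

\subsection{Capacity}
For a compact set $F\subset X$, let $\gamma_\rho(F)$ be the supremum of $|\nu(F)|$ over the complex measures $\nu$ on $F$ with $M\nu\le1$ and $T_{\rho,*}\nu\le1$ everywhere on $X$.

\subsection{UMD spaces and notation}
A Banach space $Y$ is UMD if martingale difference sequences are unconditional in $L^2(Y)$. We use this only through the following case of the main theorem of \cite{Ma}, which on the line goes back to David, Journ\'e and Figiel. If an operator $T$ on $L^2(\R,Y)$ is given by a bounded antisymmetric standard kernel supported in a strip $|x-y|\le R$, then its norm is controlled by $\|T1\|_{\mathrm{BMO}}$ and the constants in the standard estimates. (Weak boundedness is automatic by antisymmetry.)

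We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. The indicator of $B$ is $\chi_B$, and $\langle f\rangle_B$ is the average of $f$ over $B$.

\medskip

The following is our main result.

\begin{thm}\label{main}
Let $X$ be a complete geometrically doubling metric space, let $s>0$ and $A>1$, and let $E\subset X$ be a Borel set with $\Ha^s(E)<\infty$.
\begin{enumerate}
\item For every geometric kernel, every UMD space $Y$ and every $Y$-valued measure $\nu$, the limit $\lim_{\epsilon\to0}T_\epsilon\nu(x)$ exists for $\Ha^s$-a.e. $x\in E_r$.
\item There is a dense $G_\delta$ set $\mathcal G\subset\mathcal M_A$ such that for every $\rho\in\mathcal G$ and every measure $\nu$ with values in any Banach space,
\[
T_{\rho,*}\nu(x)=\infty\quad\text{for $\Ha^s$-a.e. }x\in E_u\text{ with }b_\nu(x)\ne0.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $\rho\in\mathcal G$. A compact set $F\subset E$ satisfies $\gamma_\rho(F)=0$ if and only if it is purely unrectifiable. Moreover, the following are equivalent for a Borel set $F\subset E$:
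\begin{enumerate}
\item[(a)] $F$ is rectifiable;
\item[(b)] $\lim_{\epsilon\to0}T_{\rho,\epsilon}(\mu|_F)$ exists a.e. on $F$;
\item[(c)] $T_{\rho,*}(\mu|_F)<\infty$ a.e. on $F$;
\item[(d)] almost all of $F$ is covered by countably many Borel sets $F_i$ such that $\sup_\epsilon\|T_{\rho,\epsilon}\|_{L^2(\mu|_{F_i})\to L^2(\mu|_{F_i})}<\infty$ for each $i$.
\end{enumerate}
\end{cor}

Geometric doubling is not used in part (1). Before the proof we give two examples. The first relates our kernels to the classical ones, and the second shows that geometric doubling cannot be dropped from part (2).

\begin{exmp}
Let $k$ be odd, $C^2$ and homogeneous of degree $-s$ on $\R^m\setminus\{0\}$. For small $\tau>0$ the function $N(z)=(|z|^{-s}-\tau k(z))^{-1/s}$ is convex. Thus $\rho(x,y)=N(x-y)$ is a directed metric, and $K_\rho(x,y)=2\tau k(x-y)$.

If $f$ is a real Lipschitz function on any metric space, then $d(x,y)+\tau(f(x)-f(y))$ is a directed metric for small $\tau$. Hence $(f(x)-f(y))/d(x,y)^{s+1}$ is a geometric kernel. So part (1) applies to the coordinates of the Riesz kernel $(x-y)/\|x-y\|^{s+1}$ of an arbitrary Banach space.
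\end{exmp}

\begin{exmp}
For every $s>0$ there is a compact purely unrectifiable subset $X$ of Hilbert space, with $0<\Ha^s(X)<\infty$, such that for \emph{every} antisymmetric standard kernel $K$ the operator with kernel $|K|$ is bounded on $L^2(X,\Ha^s)$.

Let $N_j=2^{j+j_0}$, $r_1=1$ and $r_{j+1}=2^{-N_j/s}r_j$, with $j_0$ so large that $r_{j+1}\le r_j/(2N_j)$. Let $h_j$ be the Hamming distance on $\{0,1\}^{N_j}$ divided by $N_j$. Equip $X=\prod_j\{0,1\}^{N_j}$ with the uniform product measure $m$ and the metric $d=\max_jr_jh_j^{1/2}$, which is comparable to the Hilbertian metric $(\sum r_j^2h_j)^{1/2}$. Fixing the first $j-1$ coordinates gives a cylinder $Q$ of diameter $r_j$ and measure $r_j^s$. For $r_{j+1}\le r<r_jN_j^{-1/2}$ we have $m(B(x,r))=r_{j+1}^s$, and Hoeffding's inequality gives $m(B(x,r_j/2))\le e^{-N_j/8}r_j^s$. It follows that $m(B(x,r))\lesssim r^s$ and $m\sim\Ha^s$. Also, the lower density vanishes everywhere, so $X$ is purely unrectifiable.

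Consider $v=r_j^sK^{r_j/4}$ on $Q\times Q$ with the normalized product measure. It has mean zero by antisymmetry. Up to an error $O(N_j^{-\alpha})$, it is a function of $(x_j,y_j)$ which is H\"older of order $\beta=\alpha/2$ with respect to $h_j$. Such a function is within $CN_j^{-\beta/2}$ of a $CN_j^{(1-\beta)/2}$-Lipschitz function, and a $1$-Lipschitz function has variance $\lesssim1/N_j$ by the Poincar\'e inequality of the cube. So $\|v\|_2\lesssim N_j^{-\alpha/4}$, and this is the Hilbert--Schmidt norm of $|K^{r_j/4}|$ on $L^2(Q,m)$. The other pairs which first differ in the $j$th coordinate satisfy $r_jN_j^{-1/2}\le d\le r_j/2$. By Schur's test they give an operator of norm $\lesssim N_j^{s/2}e^{-N_j/8}$. The cylinders of one generation are disjoint, and both bounds are summable in $j$.
\end{exmp}

\section{Geometric kernels on the line}
We first show how the triangle inequality produces cancellation. The next lemma is a metric version of the estimate for difference quotients used by Melnikov and Verdera \cite{MeV}. Telescoping the defect in the triangle inequality is an idea familiar from \cite{Sc}.

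\begin{lem}\label{defect}
Let $\sigma\colon\R^2\to[0,\infty)$ satisfy the triangle inequality and $\sigma(x,y)\le|x-y|$. For $x<y$ put $a(x,y)=a(y,x)=\sigma(x,y)/(y-x)$. Then for every compact interval $I$
\[
\iiint_{I^3}\frac{|a(x,y)-a(x,z)|^2}{|y-z|^2}\,dx\,dy\,dz\lesssim|I|.
\]
\end{lem}
\begin{proof}
Composing $\sigma$ in both variables with the nearest point map onto $I$, we may assume that $\sigma(x,y)\le|I\cap[x,y]|$ for $x<y$. For $x<y<z$ write $u=y-x$, $v=z-y$, $w=z-x$ and
\[
p=a(x,y)-a(x,z),\qquad q=a(y,z)-a(x,z).
\]
The defect $\delta=\sigma(x,y)+\sigma(y,z)-\sigma(x,z)=up+vq$ satisfies $0\le\delta\le2\min(u,v)$. With $e(x,y)=(y-x)(a(x,y)^2+a(x,y))$ we have
\[
D:=e(x,y)+e(y,z)-e(x,z)=up^2+vq^2+(2a(x,z)+1)\delta.
\]
The values of the integrand at the permutations of $(x,y,z)$ are $p^2/v^2$, $q^2/u^2$ and $(p-q)^2/w^2$. The last is at most twice the sum of the first two. If $v\le u$, then
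\[
\frac{q^2}{u^2}\le\frac{2D}{uvw},\qquad\frac{p^2}{v^2}\le\frac{2\delta^2}{u^2v^2}+\frac{2q^2}{u^2}\le\frac{4\delta}{u^2v}+\frac{2q^2}{u^2}\lesssim\frac{D}{uvw},
\]
and the case $u\le v$ is symmetric.

Let $G(w)=w^{-1}\int_\R e(x,x+w)\,dx$. Since $e\le2\sigma$, we have $0\le G\le2|I|$. Substituting $y=x+tw$ and $z=x+w$, we see that the integral of $D/(uvw)$ over $\{x<y<z\}$ equals
\[
\int_0^1\int_0^\infty\big[tG(tw)+(1-t)G((1-t)w)-G(w)\big]\frac{dw}w\frac{dt}{t(1-t)}.
\]
The bracket is non-negative. For all $0<w_0<w_1$ we have $\int_{w_0}^{w_1}(G(tw)-G(w))\,dw/w\le2|I|\log(1/t)$. Hence the integral is at most $4|I|\int_0^1\log(1/t)(1-t)^{-1}\,dt\lesssim|I|$.
\end{proof}

For a function $b$ on $\R^2$ we set
\[
[b]^2=\iiint\frac{|b(x+h,y+h)-b(x,y)|^2}{h^2}\,dh\,dx\,dy.
\]

\begin{lem}\label{trace}
If $b$ is bounded, symmetric, compactly supported and zero near the diagonal, then
\[
\int\Big|\int\frac{b(x,y)}{y-x}\,dy\Big|^2dx\lesssim[b]^2.
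\]
\end{lem}
\begin{proof}
Put $b_t(x)=b(x-t/2,x+t/2)$. By symmetry the inner integral is $\int_0^\infty(b_t(x+t/2)-b_t(x-t/2))\,dt/t$. Its Fourier transform is $2i\int_0^\infty\widehat{b_t}(\xi)\sin(t\xi/2)\,dt/t$. By the Cauchy--Schwarz inequality, the square of the modulus of this is $\lesssim|\xi|\int_0^\infty|\widehat{b_t}(\xi)|^2\,dt$. Finally, $\int|\xi||\widehat{b_t}(\xi)|^2\,d\xi$ is a constant times $\iint|b_t(x+h)-b_t(x)|^2h^{-2}\,dh\,dx$.
\end{proof}

\begin{prop}\label{bounded}
Let $K$ be a geometric kernel of dimension $n$ on $\R^n$, and let $Y$ be UMD. Then $T_*$ is bounded from $L^2(\R^n,Y)$ to $L^2(\R^n)$, and $|\{T_*\nu>t\}|\lesssim\|\nu\|/t$ for all $Y$-valued measures $\nu$ and $t>0$.
\end{prop}
\begin{proof}
Let $\theta(t)=\vartheta(t/\epsilon)-\vartheta(t/R)$ with $0<\epsilon<R$, and let $T$ have the kernel $K(x,y)\theta(|x-y|)$. It is enough to bound $T$ on $L^2(\R^n,Y)$ uniformly in $\epsilon$ and $R$. The assertions then follow from Cotlar's inequality and the Calder\'on--Zygmund decomposition \cite[Chapter I]{St}, whose proofs apply to $Y$-valued functions. One passes from $L^1$ to measures by mollification.

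Let first $n=1$. By homogeneity $K(x,y)=b(x,y)/(y-x)$, where $b$ is a bounded Lipschitz function of the symmetric quotients $a$ formed from $\rho_i(x,y)$ and from $\rho_i(y,x)$, $i=1,\dots,l$. So $b$ satisfies the conclusion of Lemma \ref{defect}. Given $I$, take a $2/|I|$-Lipschitz function $\psi$ with $\chi_{2I}\le\psi\le\chi_{3I}$, and let $b_I(x,y)=b(x,y)\psi(x)\psi(y)$. Moving one variable at a time, we get
\[
[b_I]^2\le4\iiint\frac{|b_I(x,y)-b_I(x,z)|^2}{|y-z|^2}\,dx\,dy\,dz\lesssim|I|.
\]
Here we used Lemma \ref{defect} and the Lipschitz bound of $\psi$ when $y,z\in5I$, and the boundedness of $b_I$ otherwise. The factor $\theta(|x-y|)\in[0,1]$ is invariant under the translations in the definition of $[\,\cdot\,]$, so $[\theta b_I]\le[b_I]$. Lemma \ref{trace} now gives $\int_I|T\psi|^2\lesssim|I|$. The oscillation of $T(1-\psi)$ on $I$ is bounded by the standard estimates. Thus $\|T1\|_{\mathrm{BMO}}\lesssim1$, and the theorem of \cite{Ma} applies.

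For $n>1$ we write
\[
Tg(x)=\frac12\int_{S^{n-1}}\int_\R K(x,x+te)|t|^{n-1}\theta(|t|)g(x+te)\,dt\,de.
\]
The restriction of $K(x,y)|x-y|^{n-1}$ to a line is a geometric kernel of dimension one, with constants independent of the line. The claim follows from Fubini's theorem and Minkowski's inequality.
\end{proof}

\section{Principal values on rectifiable sets}
In this section $s=n$ is an integer. We need the directed version of Kirchheim's differentiation theorem \cite{Ki}.

\begin{lem}\label{kirch}
Let $\rho$ be a directed metric on $\R^n$. For a.e. $x$ there is a positively homogeneous function $N_x$ such that $\rho(x+ru,x+rv)/r\to N_x(v-u)$ as $r\to0^+$, for all $u,v\in\R^n$.
\end{lem}
\begin{proof}
Let $f_i=\rho(p_i,\cdot)$ with $(p_i)$ dense, so that $\rho(y,z)=\sup_i(f_i(z)-f_i(y))$. At the points where all $f_i$ are differentiable, put $N_x(w)=\sup_i\nabla f_i(x)\cdot w$. At such points the lower limit is at least $N_x(v-u)$. Conversely, given $w$ and $r$, we have $\rho(y,y+rw)\le\int_0^rN_{y+tw}(w)\,dt$ for a.e. $y$. Average this over $y\in B(x+ru,\eta r)$. If $x$ is a Lebesgue point of $y\mapsto N_y(w)$, we get
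\[
\limsup_{r\to0}\rho(x+ru,x+ru+rw)/r\le N_x(w)+2A\eta
\]
for every $\eta>0$. By the Lipschitz property it suffices to use a countable dense set of vectors $w$.
\end{proof}

The averaging in the next proof follows Mattila and Verdera \cite{MaV}.

\begin{lem}\label{pv}
Let $K$ and $Y$ be as in Proposition \ref{bounded}, and define the truncations by any metric $d$ on $\R^n$ comparable to the Euclidean one. Then $T_\epsilon\nu$ converges a.e. for every $Y$-valued measure $\nu$.
\end{lem}
\begin{proof}
The choice of $d$ changes $T_*\nu$ by at most $CM\nu$, so Proposition \ref{bounded} still holds. A singular measure is a norm limit of measures on compact null sets, for which the claim is trivial. By the weak type estimate it therefore suffices to consider $\nu=g\,dx$ with a scalar $g\in C_c^\infty(\R^n)$.

Let $T$ be a weak limit of the operators $T^\epsilon$ on $L^2(\R^n)$. Let $x$ be a Lebesgue point of $Tg$ at which Lemma \ref{kirch} holds for $d$ and all $\rho_i$. Then $r^nK(x+ru,x+rv)\to K_x(v-u)$ for $u\ne v$, where $K_x$ is odd, and $d(x,x+rv)/r$ tends to a norm of $v$. If $B$ is the Euclidean ball with centre $x$ and radius $r$, then
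\begin{align*}
\langle Tg\rangle_B-T_rg(x)&=\langle T(\chi_Bg)\rangle_B+\frac1{|B|}\int_B\int_{B^c}(K(z,y)-K(x,y))g(y)\,dy\,dz\\
&\quad+\int(\chi_{\{|x-y|>r\}}-\chi_{\{d(x,y)>r\}})K(x,y)g(y)\,dy.
\end{align*}
The first term is $O(r)$, because $\langle T\chi_B\rangle_B=0$ and $g-g(x)=O(r)$ on $B$. In the other two we substitute $z=x+ru$ and $y=x+rv$. The standard estimates justify dominated convergence. The limiting integrands are odd in $(u,v)$ and the domains are symmetric, so both terms tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
It suffices to prove convergence a.e. on $\Gamma=\iota(F)$, where $F\subset\R^n$ is compact and $\iota$ is bi-Lipschitz. We identify $\Gamma$ with $F$. A directed metric $\rho$ on $F$ with $A^{-1}|y-z|\le\rho(y,z)\le A|y-z|$ extends to $\R^n$ by the formula
\[
\tilde\rho(y,z)=\max\Big(A^{-1}|y-z|,\ \sup_{p\in F}(f_p(z)-f_p(y))\Big),
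\]
where $f_p$ is an $A$-Lipschitz extension of $\rho(p,\cdot)$. We extend all $\rho_i$ in this way, and also $d$, which we then symmetrize. This gives a geometric kernel $\tilde K$ on $\R^n$ which agrees with $K$ on $F\times F$, as do its truncations. So Lemma \ref{pv} takes care of $\nu|_\Gamma$.

Now let $|\nu|(\Gamma)=0$. Then $\nu$ is a norm limit of measures supported at a positive distance from $\Gamma$, for which convergence is trivial. It remains to show that $|\{x\in F:T_*\nu(x)>t\}|\lesssim\|\nu\|/t$. This bound holds for $M\nu$ by the $5r$-covering theorem, so we may use the truncations $T^\epsilon$.

For $y\notin\Gamma$ let $D_y=\dist(y,\Gamma)$. Choose $z_y\in F$ measurably with $d(y,z_y)\le2D_y$. Let $B_y\subset\R^n$ be the ball with centre $z_y$ and radius $D_y$, and let $g_y=\chi_{B_y}/|B_y|$. We claim that
\[
\int_F\sup_\epsilon|K^\epsilon(x,y)-\tilde T^\epsilon g_y(x)|\,dx\lesssim1.
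\]
Outside a large multiple $CB_y$, both terms are within $O(D_y|x-z_y|^{-n-1})$ of $K^\epsilon(x,z_y)$. On $CB_y$ we use $|K(x,y)|\lesssim D_y^{-n}$ and the $L^2$ bound for $\tilde T_*$. This proves the claim. With $g=\int g_y\,d\nu(y)\in L^1(\R^n,Y)$, it gives $\int_F\sup_\epsilon\|T^\epsilon\nu-\tilde T^\epsilon g\|_Y\,dx\lesssim\|\nu\|$. We conclude by applying Proposition \ref{bounded} to $g$.
\end{proof}

\section{From $Tb$ to $T1$ at small scales}
We turn to part (2), and $X$ is geometrically doubling from now on. One kernel has to work for all $\nu$, so we need a consequence of $T_*\nu<\infty$ which does not refer to $\nu$. In the proof of Vitushkin's conjecture this is supplied by a $Tb$ theorem. An infinitesimal version is enough for us. Its proof uses the suppression of kernels from \cite{NTV2}, and its conclusion is an asymptotic form of the reflectionless property of \cite{JN}.

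Fix a compact set $S\subset E$ such that
\begin{equation}\label{growth}
\mu(B(x,r))\le C_0r^s,\qquad x\in S,\ r>0.
\end{equation}
Let $\Psi(z,r)$ consist of the $1/r$-Lipschitz functions $\psi\colon X\to[-1,1]$ which vanish outside $B(z,r)$ and satisfy $\int_S\psi\,d\mu=0$. For an antisymmetric standard kernel $K$ define
\begin{gather*}
\Lambda_K(\psi)=\iint_{S\times S}K(x,y)(\psi(x)-\psi(y))\,d\mu(x)\,d\mu(y),\\
\omega_K(z,r)=r^{-s}\sup_{\psi\in\Psi(z,r)}|\Lambda_K(\psi)|.
\end{gather*}
The integral converges absolutely by \eqref{growth}. We have $\omega_K(z,r)\lesssim\omega_K(z',2r)$ when $d(z,z')\le r$, and hence
\[
S_K=\{z\in S:\omega_K(z,r)\to0\text{ as }r\to0\}
\]
is a Borel set.

\begin{prop}\label{TbT1}
Let $\nu$ be a complex measure. Then $\mu$-almost every $z\in S$ with $b_\nu(z)\ne0$ and $T_*\nu(z)<\infty$ belongs to $S_K$.
\end{prop}
\begin{proof}
Let $\lambda=|\nu|+\mu$ and $b=b_\nu$. By \eqref{D2} it suffices to consider almost every point of a compact set $G\subset S$ on which $b\ne0$ and $T_*\nu+M\lambda$ is bounded. Put $\Phi=\frac12\dist(\cdot,G)$. Then
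\begin{equation}\label{growth2}
\lambda(B(x,R))\lesssim R^s\quad\text{for }x\in X,\ R\ge\Phi(x).
\end{equation}
For $\epsilon\ge0$, let $\widehat K_\epsilon(x,y)=K(x,y)$ if $d(x,y)>\max(\epsilon,\Phi(x),\Phi(y))$, and $\widehat K_\epsilon(x,y)=0$ otherwise. This kernel is antisymmetric.

The functions $h_\epsilon(x)=\int\widehat K_\epsilon(x,y)\,d\nu(y)$, $\epsilon>0$, are uniformly bounded on $X$. Indeed, let $R=\max(\epsilon,\Phi(x))$. Then $\widehat K_\epsilon(x,\cdot)$ vanishes on $B(x,R)$ and equals $K(x,\cdot)$ outside $B(x,2R)$. There is $x'\in G$ with $d(x,x')\le2R$, and \eqref{growth2} with the standard estimates gives $h_\epsilon(x)=T_{4R}\nu(x')+O(1)$.

Let $h$ be a weak-$*$ limit of a sequence $h_{\epsilon_i}$, $\epsilon_i\to0$, in $L^\infty(|\nu|)$. For a bounded Lipschitz function $\psi$, antisymmetry and dominated convergence (by \eqref{growth2}) give
\begin{equation}\label{identity}
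2\int\psi h\,d\nu=\iint\widehat K_0(x,y)(\psi(x)-\psi(y))\,d\nu(x)\,d\nu(y).
\end{equation}
Fix $z\in G$ at which \eqref{D2} holds for $\nu$ and $h\nu$, and at which $\mu(B(z,r)\setminus G)=o(r^s)$. Let $\psi\in\Psi(z,r)$. All estimates below are uniform in $\psi$. Since $\int_S\psi\,d\mu=0$, both $\int\psi\,d\nu$ and the left side of \eqref{identity} are $o(r^s)$.

Fix $N\ge4$ and let $B'=B(z,Nr)$. If $x\in B(z,r)$ and $y\notin B'$, then $\widehat K_0(x,y)=K(x,y)$. So the pairs outside $B'\times B'$ contribute
\[
2T_{Nr}\nu(z)\int\psi\,d\nu+O(N^{-\alpha}r^s)=o(r^s)+O(N^{-\alpha}r^s)
\]
to \eqref{identity}. In the same way, they contribute $O(N^{-\alpha}r^s)$ to $\Lambda_K(\psi)$. For the remaining pairs, \eqref{growth2} gives
\[
\sup_{x\in B'}\int_{B'}|\widehat K_0(x,y)||\psi(x)-\psi(y)|\,d\lambda(y)\lesssim N.
\]
Thus on $B'\times B'$ we can replace $\nu$ by $b(z)\mu|_G$, one variable at a time, with an error $o(r^s)$. On $G\times G$ we have $\widehat K_0=K$. Using \eqref{growth}, we can next replace $\mu|_G$ by $\mu|_S$, again with an error $o(r^s)$. Altogether
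\[
b(z)^2\Lambda_K(\psi)=o(r^s)+O(N^{-\alpha}r^s).
\]
Let first $r\to0$ and then $N\to\infty$.
\end{proof}

\section{Bump functions on purely unrectifiable sets}
A fragment is a Lipschitz map $\gamma$ from a compact subset of $\R$ into $X$, and $|\gamma'|$ denotes its metric speed. An Alberti representation is a decomposition of a measure into measures on fragments, see \cite{Ba1}. We use this notion only through the following three results, where $m$ is a finite Borel measure on $X$.

\begin{itemize}
\item[(I)] (Bate, Eriksson-Bique and Soultanis \cite[Section 1.2]{BES}.) Since $X$ has finite Hausdorff dimension, $m$-almost all of it is covered by countably many Borel sets $U$ of positive measure, each with a Lipschitz map $\varphi\colon X\to\R^k$, $k\ge0$, as follows. The measure $m|_U$ has $k$ independent Alberti representations with respect to $\varphi$. Every Lipschitz function $f$ has a Borel differential $df\colon U\to(\R^k)^*$ and an exceptional $m$-null set, so that $(f\circ\gamma)'=d_\gamma f((\varphi\circ\gamma)')$ a.e. for each bi-Lipschitz fragment $\gamma$ in $U$ avoiding that set. Moreover $|d_xf|_x\le\operatorname{Lip}f$ a.e., for certain norms $|\cdot|_x$ independent of $f$.
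\item[(II)] (De Philippis and Rindler \cite{DR}, see \cite{DMR}.) If $m$ has $k$ independent Alberti representations with respect to $\varphi$, then $\varphi_\#m$ is absolutely continuous with respect to Lebesgue measure on $\R^k$.
\item[(III)] (Bate and Weigt \cite[Theorem 1.1]{BW}.) If $U$ is a Borel set, $\Ha^k(U)<\infty$ and $\Ha^k|_U$ has $k$ independent Alberti representations, then $U$ is $k$-rectifiable.
\end{itemize}

\begin{lem}\label{pieces}
Almost all of $E_u$ is covered by countably many compact sets $S\subset E_u$ with the following properties. The bound \eqref{growth} holds for some $C_0$, and there are an integer $0\le k<s$ and a Lipschitz map $\varphi\colon X\to\R^k$ such that
\begin{equation}\label{speed}
|\gamma'|\le|(\varphi\circ\gamma)'|\quad\text{a.e., for every fragment }\gamma\text{ in }S.
\end{equation}
\end{lem}
\begin{proof}
Apply (I) to $m=\mu|_{E_u}$, and consider one $U$, which we may take inside $E_u$. If $k>s$, then $\varphi(U)$ is Lebesgue null, contrary to (II). The case $k=s$ is excluded by (III).

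Let $f_i=d(p_i,\cdot)$ with $(p_i)$ dense. Then $|\gamma'|=\sup_i|(f_i\circ\gamma)'|$ a.e. for every fragment. By (I), the Euclidean norms satisfy $\sup_i|d_xf_i|<\infty$ for a.e. $x\in U$. So almost all of $U$ is covered by countably many compact sets $S$ which avoid the exceptional sets of all $f_i$, and on which $\sup_i|df_i|$ and $M\mu$ are bounded. Multiplying $\varphi$ by a constant, we get \eqref{speed} for bi-Lipschitz fragments. For a general fragment, almost all of $\{|\gamma'|>0\}$ is covered by countably many compact sets on which $\gamma$ is bi-Lipschitz \cite{Ki}.
\end{proof}

We fix such $S$, $k$ and $\varphi$ for this section and the next. Embed $X$ isometrically in $\ell^\infty$, extend $\varphi$ to a Lipschitz map on $\ell^\infty$, and let $L=1+\operatorname{Lip}\varphi$. For $0<\eta\le1$ put
\[
\sigma_0(x,y)=|\varphi(x)-\varphi(y)|+\eta d(x,y),\qquad\text{so that}\quad\eta d\le\sigma_0\le Ld.
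\]
We want functions whose increments on $S$ are dominated by $\sigma_0$ at very small scales, but not at a given scale. They come from a chain construction of the kind used for approximation in \cite{Ba1}, \cite{Ba2} and \cite{BES}. Let a step from $x\in S$ to $y\in S$ cost $\sigma_0(x,y)$ if $d(x,y)\le\delta$ (a short step), and $Ld(x,y)$ otherwise (a long step). Let $d_\delta(x,y)$ be the infimum of the total costs of finite chains in $S$ from $x$ to $y$. This is a metric, $d_\delta\le Ld$, and $d_\delta$ increases as $\delta$ decreases.

\begin{lem}\label{chain}
We have $(d-d_\delta)_+\to0$ uniformly on $S\times S$ as $\delta\to0$.
\end{lem}
\begin{proof}
By Dini's theorem it suffices to fix $x,y\in S$ and $\ell>\lim_{\delta\to0}d_\delta(x,y)$, and to show that $d(x,y)\le\ell$. For each $\delta$ take a chain from $x$ to $y$ of cost at most $\ell$. Join its consecutive points by segments in $\ell^\infty$, run through each segment in a time equal to its cost, and then stay at $y$ until time $\ell$. The resulting curves $\gamma_\delta$ are $1/\eta$-Lipschitz and lie in the closed convex hull of $S$, which is compact. Along a sequence $\delta\to0$ they converge uniformly to a Lipschitz curve $\gamma\colon[0,\ell]\to\ell^\infty$ from $x$ to $y$.

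The increment of $\varphi\circ\gamma_\delta$ over a whole step, or over a part of a long step, is at most the time taken. Over a part of a short step it is at most $L\delta$. Hence $\varphi\circ\gamma$ is $1$-Lipschitz, and \eqref{speed} gives $|\gamma'|\le1$ a.e. on $\gamma^{-1}(S)$. Near a time at which $\gamma\notin S$, the curves $\gamma_\delta$ with small $\delta$ make only long steps, so $|\gamma'|\le1/L\le1$ there. Thus $d(x,y)\le\ell$.
\end{proof}

Call a ball $B(z,r)$ heavy if $z\in S$ and $\mu(S\cap B(z,r))\ge r^s/2$. The inequality $k<s$ now allows us to fix $\eta$.

\begin{lem}\label{bump}
There are $\eta\in(0,1/12]$ and $c>0$ such that for each heavy ball $B(z,r)$ we can find an $L$-Lipschitz function $g\colon X\to[0,4\eta r]$, a number $\delta>0$ and Borel sets $P,Q\subset S\cap B(z,r)$ with the following properties.
\begin{enumerate}
\item[(a)] $\mu(P),\mu(Q)\ge cr^s$, and $g(x)-g(y)\ge\sigma_0(x,y)+\eta r$ for $x\in P$, $y\in Q$.
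\item[(b)] If $x,y\in S$ and $|g(x)-g(y)|>\sigma_0(x,y)$, then $\delta<d(x,y)<4r$ and $x,y\in B(z,6r)$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\varphi(B(z,r))$ is covered by at most $C_1\eta^{-k}$ cubes of diameter at most $\eta r$, where $C_1=C_1(k,L)$. The preimage of one of them meets $S\cap B(z,r)$ in a set $V$ with $\mu(V)\ge\eta^kr^s/(2C_1)$. On $V\times V$ we have $\sigma_0\le3\eta r$. Since $k<s$, we can fix $\eta\le1/12$ with
\[
C_0(12\eta)^s\le\eta^k/(4C_1).
\]
Let $t=4\eta r$. By geometric doubling, $V$ has a Borel subset $P$ of diameter at most $t/L$ with $\mu(P)\gtrsim r^s$. Pick $a\in P$ and put $Q=V\setminus B(a,3t)$. By \eqref{growth} and the choice of $\eta$ we have $\mu(Q)\ge\mu(V)/2$.

By Lemma \ref{chain}, choose $\delta$ so that $d_\delta\ge d-t$. On $S$ define
\[
g=\min\big(t,(2t-d_\delta(a,\cdot))_+\big),
\]
and extend $g$ to an $L$-Lipschitz function $X\to[0,t]$. Then $g=t$ on $P$ and $g=0$ on $S\setminus B(a,3t)$, which gives (a).

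Let $x,y$ be as in (b). Since $|g(x)-g(y)|\le d_\delta(x,y)$, the step from $x$ to $y$ is not short. Also $\eta d(x,y)<t$, that is, $d(x,y)<4r$. Finally, one of the two points lies in $B(a,3t)\subset B(z,2r)$.
\end{proof}

\section{Perturbing a directed metric}
We now put such bumps in heavy balls at a sparse sequence of scales. We combine them by a supremum, so that their Lipschitz constants do not add up.

\begin{prop}\label{dense}
The directed metrics $\rho\in\mathcal M_A$ with $\mu(S_{K_\rho})=0$ are dense in $\mathcal M_A$.
\end{prop}
\begin{proof}
We first construct finite families $\mathcal F_j$ of heavy balls and numbers $R_j>0$, starting from $R_0=1$. By \eqref{D1}, almost every point of $S$ is the centre of arbitrarily small heavy balls. Given $R_{j-1}$, the $5r$-covering theorem therefore yields a finite family $\mathcal F_j$ of heavy balls $B(z,r)$ such that $r\le2^{-j-5}R_{j-1}$, the balls $B(z,7r)$ are disjoint, and the balls $B(z,35r)$ cover $S$ up to measure $2^{-j}$. Apply Lemma \ref{bump} to each ball. Then choose $R_j\le R_{j-1}/2$ smaller than all the numbers $\delta$ and $2^{-j}r$ belonging to $\mathcal F_j$.

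Let $S'$ be the set of points of $S$ which, for all large $j$, lie in $B(z,35r)$ for some $B(z,r)\in\mathcal F_j$. Then $\mu(S\setminus S')=0$. Define
\[
\sigma(x,y)=\max\Big(\sigma_0(x,y),\ \sup_g(g(x)-g(y))\Big),
\]
where $g$ runs over the bumps of all the families. This function satisfies the triangle inequality and $\sigma_0\le\sigma\le Ld$.

Given $\rho\in\mathcal M_A$ and $\tau\in(0,1)$, put
\[
\rho_t=(1-\tau)\rho+\tau d+\frac{\tau(A-1)}L\big((1-t)\sigma_0+t\sigma\big),\qquad0\le t\le1.
\]
Then $\rho_t\in\mathcal M_A$ and $|\rho_t-\rho|\le\tau Ad$. We will show that the sets $S'\cap S_{K_{\rho_t}}$, $0\le t\le1$, are pairwise disjoint. Then all but countably many of them are null, and the proposition follows because $\tau$ is arbitrary.

Fix $t'<t$ and let $H=K_{\rho_t}-K_{\rho_{t'}}$. We have to show that $S'\cap S_H=\emptyset$. The implicit constants below may depend on everything fixed so far, but not on $j$. We have
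\[
H(x,y)=W(x,y)-W(y,x),\qquad W=\rho_{t'}^{-s}-\rho_t^{-s}\sim\frac{\sigma-\sigma_0}{d^{s+1}}\ge0.
\]
Let $B(z,r)\in\mathcal F_j$, with the associated $g$, $P$ and $Q$. Take a $1/r$-Lipschitz function $\zeta$ with $\chi_{B(z,6r)}\le\zeta\le\chi_{B(z,7r)}$. Set $\psi=(g/r-c_0)\zeta$, where $c_0\in[0,4\eta]$ is chosen so that $\int_S\psi\,d\mu=0$. Then $|\psi|\le1$ and $\psi$ is $(L+1)/r$-Lipschitz. With $B'=B(z,R_{j-1}/2)$, we split the pairs in the integral $\Lambda_H(\psi)$ into three symmetric classes.

The pairs outside $B'\times B'$ contribute $O(r^{s+1}/R_{j-1})=O(2^{-j}r^s)$, by the cancellation of $\psi$, the smoothness of $H$ and \eqref{growth}.

The pairs in $B'\times B'$ with $d(x,y)\le R_j$ contribute $O(r^{s-1}R_j)=O(2^{-j}r^s)$, by the size of $H$, the Lipschitz bound of $\psi$ and \eqref{growth}.

The remaining pairs satisfy $R_j<d(x,y)\le R_{j-1}$. Their contribution is the integral of $2W(x,y)(\psi(x)-\psi(y))$, and we claim that this integrand is non-negative. If $W(x,y)>0$, then $g'(x)-g'(y)>\sigma_0(x,y)$ for some bump $g'$. By Lemma \ref{bump}(b), $g'$ belongs to a ball $B(z',r')\in\mathcal F_j$, and $x,y\in B(z',6r')$. If this ball is not $B(z,r)$, then $\psi(x)=\psi(y)=0$ by disjointness. If it is, then $\psi(x)-\psi(y)=(g(x)-g(y))/r>0$. This proves the claim. Moreover, $P\times Q$ is contained in the third class, and there $W\gtrsim r^{-s}$ and $\psi(x)-\psi(y)\ge\eta$ by Lemma \ref{bump}(a). So this class contributes $\gtrsim r^s$.

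Hence $\Lambda_H(\psi)\gtrsim r^s$ when $j$ is large. If $x\in B(z,35r)$, then $\psi/(42(L+1))\in\Psi(x,42r)$, and so $\omega_H(x,42r)\gtrsim1$. Thus no point of $S'$ belongs to $S_H$.
\end{proof}

\section{Completion of the proof}
\begin{proof}[Proof of Theorem \ref{main}(2)]
The density $b_\nu$ is essentially separably valued. Composing $\nu$ with countably many functionals, we may thus restrict to complex measures. For a set $S$ from Lemma \ref{pieces}, let $\mathcal B$ be the set of $\rho\in\mathcal M_A$ for which there is a complex measure $\nu$ with
\[
\mu(\{x\in S:b_\nu(x)\ne0,\ T_{\rho,*}\nu(x)<\infty\})>0.
\]
By Propositions \ref{TbT1} and \ref{dense}, the complement of $\mathcal B$ is dense. We show that $\mathcal B$ is an $F_\sigma$ set. By Baire's theorem we can then take $\mathcal G$ to be the intersection of the complements over all $S$.

Let $Z$ be a ball with rational radius and centre in a fixed countable dense set, and let $q,N$ be positive rationals. Let $\mathcal B(Z,q,N)$ consist of those $\rho\in\mathcal M_A$ for which there are a compact set $G\subset S\cap Z$ and a complex measure $\nu$ on $Z$ with
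\[
\mu(G)\ge2q,\qquad\|\nu-\mu|_Z\|\le q,\qquad\sup_{\epsilon>0}|T_\rho^\epsilon\nu|\le N\text{ on }G.
\]
This set is closed. Indeed, let $\rho_i\to\rho$, with corresponding $G_i$ and $\nu_i$. As $Z$ is compact, we may assume that $G_i\to G$ in the Hausdorff metric and $\nu_i\to\nu$ weak-$*$. The first two conditions pass to the limit by semicontinuity. So does the third, since the continuous kernels $K_{\rho_i}^\epsilon$ converge uniformly on $Z\times Z$.

The first two conditions prevent $b_\nu$ from vanishing a.e. on $G$. With \eqref{D2} this gives $\mathcal B(Z,q,N)\subset\mathcal B$. Conversely, let $\rho\in\mathcal B$ with a corresponding $\nu$. Take a compact set $G_0\subset S$ of positive measure on which $b_\nu\ne0$ and $T_{\rho,*}\nu+M\nu$ is bounded. By \eqref{D1} and \eqref{D2} there are $x\in G_0$ and $r>0$ such that $G=G_0\cap B(x,r)$ satisfies
\[
\mu(G)\ge r^s/2\quad\text{and}\quad|\nu/b_\nu(x)-\mu|(B(x,3r))\le r^s/8.
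\]
Choose $Z$ with $B(x,2r)\subset Z\subset B(x,3r)$, and a rational $q\in[r^s/8,r^s/4]$. Since $\dist(G,X\setminus Z)\ge r$, the measure $\nu|_Z/b_\nu(x)$ shows that $\rho\in\mathcal B(Z,q,N)$ for some $N$. Thus $\mathcal B$ is the union of countably many closed sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) follow from the theorem with $\nu=\mu|_F$. Proposition \ref{bounded} and the extension in Section 4 give (a)$\Rightarrow$(d). If (d) holds and (a) fails, some $F_i\cap E_u$ contains a compact set $G$ of positive measure on which $M\mu$ is bounded. For a measure of growth $Cr^s$ on a separable metric space, $L^2$ boundedness of a Calder\'on--Zygmund operator implies that of its maximal truncation \cite{NTV1}. So $T_{\rho,*}(\mu|_G)<\infty$ a.e. on $G$, contrary to the theorem.

Let $F\subset E$ be compact and purely unrectifiable. A measure $\nu$ on $F$ with $M\nu\le1$ satisfies $\nu=b_\nu\mu$. If also $T_{\rho,*}\nu\le1$, then $b_\nu=0$ by the theorem. Hence $\gamma_\rho(F)=0$.

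If $F$ is not purely unrectifiable, it contains a bi-Lipschitz copy $\Gamma$ of a compact subset of $\R^s$ of positive measure. Let $\tilde T$ be a Calder\'on--Zygmund operator on $\R^s$ with the extended kernel of Section 4. The dual form of its weak type $(1,1)$ estimate (\cite{DO}, see also \cite{Ch}) gives a non-zero function $0\le u\le\chi_\Gamma$ with $\tilde Tu\in L^\infty$. Then $\tilde T_*u\in L^\infty$ by Cotlar's inequality. Regard $\nu=u\,dx$ as a measure on $X$, so that $M\nu\lesssim1$. Given $x\in X$ and $\epsilon>0$, let $x'$ be a nearest point of $\Gamma$ and $R=\max(\epsilon,d(x,x'))$. The standard estimates give $T_{\rho,\epsilon}\nu(x)=\tilde T_Ru(z)+O(1)$ for all $z\in\R^s$ with $|z-x'|\le R$. So $T_{\rho,*}\nu$ is bounded on $X$, and $\gamma_\rho(F)>0$.
\end{proof}

\end{document}
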